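\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Trap}{\mathcal{T}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\nm}[1]{\mathsf{#1}}

\title{Fair Almost-Sure Termination of\\ Asynchronous Recursive Programs Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concurrent probabilistic programs are normally required to terminate almost surely only when they are scheduled fairly. This property is decidable for finite-state programs and $\Pi^1_1$-hard in general. We prove that it is decidable for asynchronous programs, which share a finite memory, create an unbounded number of tasks, and execute a recursive probabilistic procedure in each task. The problem is Ackermann-complete, under both strong and weak fairness. It remains decidable for unboundedly many initial tasks and for all $\omega$-regular properties.

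The decision procedure rests on an extension of the Galton-Watson extinction criterion to shared state and fair adversarial scheduling. The criterion holds for arbitrary offspring distributions and covers the critical case, where the expected running time is infinite. Refinement logics such as Caliper thereby gain a class of models with concurrency, non-determinism, and recursion whose termination can be checked by an algorithm. Decidability is lost if the scheduler may make one choice inside a recursive task, and also if one asks whether the termination probability can be zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

A probabilistic program is \emph{almost-surely terminating} (AST) if it halts with probability 1. For programs written in a rich language, a proof of AST can be split in two: first relate the program to a simpler stochastic model, then analyze the model. The Caliper logic of Gregersen et al.~\cite{caliper} carries out the first half for higher-order programs with general references. For the second half it relies on the classical theory of Markov chains, such as random walks and branching processes. Its authors propose adversarial non-determinism and recursive Markov chains as features that models should acquire next.

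Concurrent programs need these features together, and they need a third: \emph{fairness}. Almost any program in which one task waits for another diverges if the scheduler may ignore a task forever. Hart, Sharir, and Pnueli~\cite{hsp} showed in 1983 that AST under fair schedulers is decidable for finite-state programs. For general programs it is $\Pi^1_1$-hard~\cite{ms}. Even without fairness, AST becomes undecidable when recursion is freely combined with non-determinism~\cite{ey15} or with higher-order functions~\cite{kdg}. It is therefore not evident that any model with all three features can be analyzed.

As an example, consider a sampler for random trees whose nodes are processed by concurrent tasks under a spin lock. The command $\kw{post}$ adds a task to a pool, from which a scheduler picks tasks one at a time.
\begin{align*}
\nm{grow}\,() &\triangleq \kw{if}\ \kw{rand}\ 2 = 0\ \kw{then}\ (\nm{grow}\,();\ \nm{grow}\,())\ \kw{else\ if}\ \kw{flip}\ \kw{then}\ \kw{post}\ \nm{acquire}\\
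\nm{acquire}\,() &\triangleq \kw{if}\ {!\mathit{lock}}\ \kw{then}\ \kw{post}\ \nm{acquire}\ \kw{else}\ (\mathit{lock}\gets\kw{true};\ \kw{post}\ \nm{release})\\
\nm{release}\,() &\triangleq \nm{grow}\,();\ \mathit{lock}\gets\kw{false}
\end{align*}
Here $\kw{rand}\ 2$ is uniform on $\{0,1,2\}$ and $\kw{flip}$ is a fair coin. The number $N$ of tasks posted by $\nm{grow}$ is unbounded. Its mean is finite and solves $m=\frac23m+\frac13$, so it equals $1$. The program is summarized by three actions:
\begin{center}
\begin{tabular}{llll}
action & lock & task executed & tasks posted\\\hline
$\nm{take}$ & free $\to$ held & $\nm{acquire}$ & one $\nm{release}$\\
$\nm{spin}$ & held $\to$ held & $\nm{acquire}$ & one $\nm{acquire}$\\
$\nm{rel}$ & held $\to$ free & $\nm{release}$ & $N$ copies of $\nm{acquire}$
\end{tabular}
\end{center}
Started with a free lock and any number of $\nm{acquire}$ tasks, the program is AST under every fair scheduler. Three different arguments are involved. The tree is a critical branching process, so it dies out, although in infinite expected time. Fairness forbids spinning forever while a $\nm{release}$ task is pending. Finally, an invariant shows that such a task is pending whenever the lock is held.

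In this work we show that arguments of these three kinds always suffice, and that they can be found by an algorithm. Our models, called \emph{task systems}, are the probabilistic version of the asynchronous programs of~\cite{sv,gm}. The difficulty is to describe how a scheduler can keep such a system alive. Without probabilities it repeats a loop that does not lose tasks. With probabilities, such a loop may be followed forever only with probability 0. We show that the task types then fall into two groups. Those in the first are kept within a bounded range \emph{surely}, and those in the second grow \emph{on average}. Fairness adds the requirement that certain types be exactly absent, which is a reachability question.

The result concerns first-order models and the qualitative question only. It does not decide AST of higher-order programs, which is impossible, and it does not approximate termination probabilities under fair schedulers, which we leave open. The proofs are not mechanized.

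\paragraph{Contributions.}
\begin{enumerate}
\item We characterize fair AST for task systems with arbitrary offspring distributions, without moment assumptions (Theorems~\ref{thm:viable} and~\ref{thm:fair}).
\item We prove that fair AST is decidable and Ackermann-complete when the tasks are recursive Markov chains (Theorem~\ref{thm:main}). This extends the theorem of Hart, Sharir, and Pnueli to unbounded task creation and recursion, and the fair-termination theorem of Ganty and Majumdar~\cite{gm} to probabilistic handlers.
\item We show that two nearby problems are undecidable (Section~\ref{sec:limits}), and we explain how the procedure discharges the model-side obligation of a Caliper proof (Section~\ref{sec:cases}).
\end{enumerate}

\section{Background and Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, $e_j$ for the $j$th unit vector, $\one$ for the all-ones vector, $|x|$ for the maximum norm, and $x|_I$ for the restriction of $x$ to the coordinates in $I$.

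\subsection{Task Systems}

\begin{definition}
A \emph{task system} $\Sys$ has a finite set $Q$ of \emph{states}, a number $d\ge1$ of task \emph{types}, and a finite set $A$ of \emph{actions}. Each action $a$ has a source $\src(a)\in Q$, a vector $\pre(a)\in\{0,e_1,\dots,e_d\}$, and a probability distribution $\mu_a$ on $Q\times\N^d$. The action \emph{executes} type $j$ if $\pre(a)=e_j$, and is \emph{internal} if $\pre(a)=0$. The elements of the support of $\mu_a$ are its \emph{outcomes}.
\end{definition}

A \emph{configuration} is a pair $(q,v)\in Q\times\N^d$, where the counter $v_j$ is the number of pending tasks of type $j$. An action $a$ is \emph{enabled} if $\src(a)=q$ and $v\ge\pre(a)$. Taking it draws $(q',u)$ from $\mu_a$ and leads to $(q',v-\pre(a)+u)$. A configuration is \emph{reachable} if a finite sequence of enabled actions and outcomes leads to it. A run \emph{terminates} when no action is enabled. A \emph{scheduler} chooses an enabled action at each step, possibly at random and with knowledge of the whole history.

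For $T\subseteq A$ we write $Q_T$ for the set of sources of actions in $T$, and $\Sys|T$ for the system that has only the actions in $T$. We write $\mu_a(q)$ for the probability that $a$ leads to state $q$.

A thread with finitely many local states is a task that posts its own continuation. Task systems therefore include preemptive threads with shared variables, locks, and dynamic spawning.

\subsection{Fairness}

Type $j$ is \emph{available} in state $q$ if some action with source $q$ executes $j$. It is \emph{ready} in $(q,v)$ if moreover $v_j\ge1$. An infinite run is \emph{strongly fair} if every type that is ready infinitely often is executed infinitely often. It is \emph{weakly fair} if this holds for every type that is ready at all but finitely many steps. Finite runs are fair. All statements below hold for both notions, and we just say \emph{fair}.

\begin{definition}
A scheduler is \emph{fair} if its runs are fair with probability 1. A system is \emph{fairly AST} from a configuration if it terminates with probability 1 under every fair scheduler.
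\end{definition}

Asking for fairness to each individual task gives the same notion. A run that is fair to tasks is fair to types, and the converse holds once the tasks of each type are taken oldest first.

\begin{lemma}\label{lem:complete}
If some scheduler gives positive probability to the fair infinite runs, then some fair scheduler gives positive probability to them.
\end{lemma}
\begin{proof}
Let $\sigma_0$ execute the ready type that was executed least recently, and take any enabled action if no type is ready. It is strongly fair, because a type that is executed only finitely often eventually has priority over all types that are executed infinitely often.

Suppose that $\sigma$ gives probability $p>0$ to the set $E$ of fair infinite runs. Let $M_t$ be the conditional probability of $E$ given the first $t$ steps. Follow $\sigma$, and switch to $\sigma_0$ as soon as $M_t<p/2$. By L\'evy's zero-one law, almost every run that never switches lies in $E$, so the new scheduler is fair. Under $\sigma$, the runs in $E$ that reach a switching point have probability at most $p/2$. Hence with probability at least $p/2$ there is no switch.
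\end{proof}

\subsection{Recursive Handlers}

A \emph{recursive handler} is a probabilistic pushdown automaton, or equivalently a recursive Markov chain~\cite{ekm,ey09}, with rational probabilities. Its control state includes the shared state, and its transitions may post tasks. It starts with one stack symbol and runs without interruption until the stack is empty. The final shared state and the vector of posted tasks define $\mu_a$. Divergence is recorded as the outcome $(\bot,0)$, where $\bot$ is a fresh state whose only action is an internal self-loop. In general $\mu_a$ has infinite support, irrational probabilities, and possibly infinite means. We use only two of its properties.

\begin{definition}
A task system is \emph{effective} if, for all $a$ and $q$, we are given
\begin{enumerate}
\item the set $\{u:\mu_a(q,u)>0\}$ as a semilinear set, by bases and periods, and
\item the generating function $G_{a,q}(z)=\sum_u\mu_a(q,u)z^u$ on $[0,1]^d$, by a first-order formula over $(\R,+,\cdot,<)$ with rational constants.
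\end{enumerate}
\end{definition}

A quantity is \emph{elementary} if it is bounded by a tower of exponentials of fixed height in the size of the system. It is \emph{definable} if it is given by a formula over the reals of elementary length. The theory of the reals and Presburger arithmetic both have quantifier elimination in elementary time~\cite{bpr,oppen}. In particular, a nonempty definable set contains a definable point, and a nonzero definable number and its reciprocal are both elementary.

Limits and Taylor coefficients of definable functions are definable. So we can test whether a mean $\E[u_j]$ is finite, and it is definable if so. Likewise, the part of $G_{a,q}$ in which some coordinates of $u$ have prescribed elementary values, or lower bounds, is definable. For $u_j=m$ take the $m$th Taylor coefficient in $z_j$. For $u_j\ge m$ set $z_j=1$ and subtract the lower coefficients.

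\begin{lemma}\label{lem:handlers}
A system given by recursive handlers can be made effective in elementary time.
\end{lemma}
\begin{proof}
The supports are Parikh images of context-free languages~\cite{parikh}. Multiply the probability of each transition that posts $j$ by $z_j$. The generating functions of the runs that pop a given symbol between given control states are then the least nonnegative solution of a polynomial system~\cite{ekm,ey09}, and being the least solution is a first-order property. The probability of divergence is $1-\sum_{q\ne\bot}G_{a,q}(\one)$, and we can test whether it is positive.
\end{proof}

\section{A Criterion for Fair Almost-Sure Termination}\label{sec:criterion}

Our main result is the following. We use the class \textsc{Ackermann} of~\cite{schmitz}, with primitive recursive reductions.

\begin{theorem}[Decidability]\label{thm:main}
Given an effective task system and a semilinear set of initial configurations, it is decidable whether the system is fairly AST from all of them. The problem is \textsc{Ackermann}-complete. In particular, this holds for systems with recursive handlers.
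\end{theorem}

This section presents the criterion behind the theorem. It applies to every task system, effective or not.

\subsection{Survival}

It is convenient to separate the choices of the scheduler from the counters. A \emph{trace} from $q_0$ is a sequence $a_0\,(q_1,u_0)\,a_1\,(q_2,u_1)\dots$ in which $\src(a_t)=q_t$ and $(q_{t+1},u_t)$ is an outcome of $a_t$. Its \emph{displacement} is $D_t=\sum_{s<t}(u_s-\pre(a_s))$. It is \emph{feasible from} $v$ if $v+D_t\ge\pre(a_t)$ for all $t$. The \emph{recurrent set} of an infinite trace is the set of actions that occur in it infinitely often.

A \emph{plan} extends each finite trace, possibly at random, by an action with the correct source, or else stops. It need not respect the counters. A scheduler started in a given configuration is a plan. A plan becomes a scheduler if we continue arbitrarily once it stops or proposes a disabled action.

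\begin{definition}
Let $\Fam$ be a family of sets of actions. A configuration $(q,v)$ \emph{survives for} $\Fam$ if some plan from $q$ gives positive probability to the infinite traces that are feasible from $v$ and have their recurrent set in $\Fam$.
\end{definition}

Survival is preserved by adding tasks. A configuration also survives if a surviving configuration is reachable from it.

\subsection{Viable Sets}

Two notions describe the ways in which a counter can be sustained. The first expresses that a set $I\subseteq[d]$ of counters can be kept bounded, whatever the outcomes.

\begin{definition}
An \emph{$I$-trap} is a finite nonempty set $\Trap$ of pairs $((q,x),a)$ with $x\in\Z^I$ and $\src(a)=q$. We call $(q,x)$ a \emph{node} of $\Trap$, and require the following.
\begin{enumerate}
\item For each such pair and each outcome $(q',u)$ of $a$, the successor $(q',\,x+(u-\pre(a))|_I)$ is a node of $\Trap$.
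\item The resulting directed graph on the nodes is strongly connected.
\end{enumerate}
The \emph{diameter} of $\Trap$ is the largest distance between the vectors of two nodes.
\end{definition}

A translate of a trap is a trap, and so is the union of two traps that share a node.

The second notion records average behavior. A \emph{flow} on $T\subseteq A$ is a function $f:T\to\R_{\ge0}$ such that
\[
\sum_{a\in T}f(a)\,\mu_a(q)=\sum_{a\in T,\ \src(a)=q}f(a)\qquad\text{for all }q\in Q.
\]
The \emph{drift} of an action is $\Delta_j(a)=\E_{\mu_a}[u_j]-\pre(a)_j\in[-1,\infty]$. The drift of a flow is $\Delta_j(f)=\sum_af(a)\Delta_j(a)$, with $0\cdot\infty=0$.

\begin{definition}
A set $T\subseteq A$ is \emph{viable} if, for some $I\subseteq[d]$,
\begin{enumerate}
\item there is an $I$-trap whose set of actions is exactly $T$, and
\item there is a flow $f$ on $T$ with all values positive, such that $\Delta_i(f)=0$ for $i\in I$ and $\Delta_j(f)>0$ for $j\notin I$.
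\end{enumerate}
\end{definition}

The flow need not come from the trap. The counters outside $I$ may well decrease on average under every way of moving inside the given trap.

\begin{theorem}[Viability]\label{thm:viable}
\leavevmode
\begin{enumerate}
\item For every plan and every $v$, almost every infinite trace that is feasible from $v$ has a viable recurrent set.
\item If $T$ is viable and $q\in Q_T$, then there is $\kappa\in\N$ such that $(q,\kappa\one)$ survives for $\{T\}$ in $\Sys|T$.
\end{enumerate}
\end{theorem}

\subsection{Starved Types}

Unlike survival, fair divergence is not preserved by adding tasks, since a new task may have to be executed and may stop the program. We isolate the types responsible for this.

\begin{definition}
A type is \emph{starved} by $T$ if no action in $T$ executes it, although it is available in some state of $Q_T$. For weak fairness, replace ``some state'' by ``every state''. We write $Z(T)$ for the set of starved types. The set $T$ is \emph{quiet} if no outcome of an action in $T$ posts a type in $Z(T)$.
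\end{definition}

\begin{theorem}[Fair divergence]\label{thm:fair}
A system fails to be fairly AST from $c$ if and only if there are a quiet set $T$ and a configuration $(q,v)$ reachable from $c$ such that $v|_{Z(T)}=0$ and $(q,v)$ survives for $\{T\}$ in $\Sys|T$.
\end{theorem}

\begin{corollary}\label{cor:uniform}
A system is fairly AST from every configuration if and only if no set of actions is both quiet and viable.
\end{corollary}
\begin{proof}
A set $T$ as in Theorem~\ref{thm:fair} is viable by Theorem~\ref{thm:viable}(1). Conversely, let $T$ be quiet and viable, and take $(q,\kappa\one)$ from Theorem~\ref{thm:viable}(2). It still survives when the counters in $Z(T)$ are set to $0$, because $T$ does not execute these types.
\end{proof}

\subsection{Example: Galton-Watson Processes}

Take one state, one type, and one action that executes it. The only nonempty set of actions is quiet. It is viable with $I=\emptyset$ exactly when the mean number of children exceeds $1$. It is viable with $I=\{1\}$ exactly when there is always one child, as the largest and smallest nodes of a trap show. Thus Corollary~\ref{cor:uniform} specializes to the classical extinction criterion~\cite{an}, including its degenerate case.

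\section{Soundness and Completeness of the Criterion}\label{sec:proofs}

We prove the two parts of Theorem~\ref{thm:viable} in turn, and then Theorem~\ref{thm:fair}.

\subsection{Recurrent Sets Are Viable}

We begin with the usual end-component lemma~\cite{dealfaro}, in the form that we need.

\begin{lemma}\label{lem:ec}
Fix a plan and $I\subseteq[d]$. On almost every infinite trace, each outcome of each recurrent action follows that action infinitely often. On almost every infinite trace with $D_t|_I$ bounded, the pairs $((q_t,D_t|_I),a_t)$ that occur infinitely often form an $I$-trap.
\end{lemma}
\begin{proof}
By the conditional Borel-Cantelli lemma, an action or pair that occurs infinitely often is almost surely followed infinitely often by any given outcome. There are only countably many actions, pairs, and outcomes. This gives the first claim and the closure condition for traps. A trace with bounded $D_t|_I$ eventually stays among its finitely many recurrent pairs and keeps visiting all of them, which gives strong connectivity.
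\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:viable}(1)]
For $T\subseteq A$ and a finite trace $h$, let $E$ be the set of infinite traces that extend $h$, are feasible from $v$, use only $T$ after $h$, and have recurrent set $T$. Countably many such sets cover all feasible infinite traces. It therefore suffices to show that $T$ is viable whenever $\Pr(E)>0$.

Let $K$ be the set of types $j$ with $\Delta_j(a)<\infty$ for all $a\in T$. Let $\mathcal{C}$ be the polyhedral cone of flows $f$ on $T$ with $\Delta_j(f)\ge0$ for all $j\in K$. Put
\[
I=\{i\in K:\Delta_i(f)=0\text{ for all }f\in\mathcal{C}\}.
\]
By adding up witnesses we obtain $f_+\in\mathcal{C}$ with $\Delta_j(f_+)>0$ for all $j\in K\setminus I$.

The functional $-\sum_{i\in I}\Delta_i$ is nonnegative on $\mathcal{C}$. By Farkas' lemma there are $y\in\R_{\ge0}^K$, with $y_i\ge1$ for $i\in I$, and $z:Q\to\R$ such that
\[
\sum_{j\in K}y_j\Delta_j(a)+\sum_q\mu_a(q)z(q)\le z(\src(a))\qquad\text{for all }a\in T.
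\]
Condition on $h$ and consider $M_t=y\cdot(v+D_t)|_K+z(q_t)$ for $t$ at least the length of $h$. Freeze this process as soon as the plan stops, leaves $T$, or proposes a disabled action. The frozen process is a supermartingale that is bounded below by $\min z$, so it is almost surely bounded. On $E$ it is never frozen, and $0\le(v+D_t)_i\le M_t-\min z$ for $i\in I$. Hence $D_t|_I$ is almost surely bounded on $E$. Lemma~\ref{lem:ec} now gives an $I$-trap whose set of actions is $T$.

At each node of this trap, choose uniformly among its pairs. This defines a finite irreducible Markov chain. The stationary frequencies of the actions form a flow $g$ with all values positive. Moreover $\Delta_i(g)=0$ for $i\in I$, because $x_i$ is a function of the node and so has mean increment $0$ in stationarity.

Let $f=f_++\varepsilon g$ for a small $\varepsilon>0$. Its drift is zero on $I$, positive on $K\setminus I$, and infinite outside $K$. So $T$ is viable.
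\end{proof}

\subsection{Viable Sets Can Be Sustained}\label{sec:sustain}

Following the flow makes the counters outside $I$ grow, but lets those in $I$ wander. The trap can bring the latter back, at a cost to the former. We alternate between the two. In $n$ steps the gain has order $n$, while the repair costs only order $\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:viable}(2)]
Let $I$, $\Trap$, and $f$ witness viability, with $\sum_af(a)=1$. Let $\rho\ge1$ bound the diameter of $\Trap$, and write $q_0$ for the given state.

\emph{Bounding the increments.} For $R\ge1$ let $\varphi(m)=R\,(1-(1-1/R)^m)$. Then $0\le\varphi(m)\le\min(m,R)$, and $\varphi(m)$ increases to $m$ as $R\to\infty$. Let $\tilde D$ and $\tilde\Delta$ be the displacement and drift obtained by replacing $u_j$ with $\varphi(u_j)$ for $j\notin I$. By monotone convergence we can fix $R$ and $\delta>0$ such that $\tilde\Delta_j(f)\ge\delta$ for all $j\notin I$.

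\emph{Returning to the start.} Consider the undirected graph on $Q_T\times\Z^I$ that joins each node to its successors under the actions of $T$. Every edge lies in a translate of $\Trap$, since every action of $T$ occurs in $\Trap$. Let $H\ge1$ bound the expected time to go from any node of $\Trap$ to any other under uniform choices. Such a hitting time $\tau$ satisfies
\[
\tfrac12\E[\tau^2]\le\sum_{t\ge0}\E[(\tau-t)^+]\le H\sum_{t\ge0}\Pr(\tau>t)\le H^2 .
\]
So a plan can cross any edge, in either direction, in expected time at most $H$ and with second moment at most $2H^2$. While doing so it surely stays within distance $\rho$ of the endpoints.

Next, there is $\gamma\ge1$ such that every node $(q,x)$ connected to $(q_0,0)$ is connected to it by a path of length at most $\gamma(1+|x|)$. Indeed, the vectors $\lambda$ with $(q_0,\lambda)$ connected to $(q_0,0)$ form a subgroup of $\Z^I$. It is generated by the displacements of finitely many closed walks, namely the fundamental cycles of the finite labeled graph on $Q_T$. The Hermite normal form gives a basis consisting of integer combinations of these generators. The coordinates of $\lambda$ in that basis are bounded by a constant times $|\lambda|$. Finally, $(q,x)$ is within $|Q|$ edges of some $(q_0,\lambda)$, and then $|\lambda|\le|x|+|Q|\rho$.

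\emph{Rounds.} A round starts at $(q_0,0)$. For $n\ge|Q|$ steps it chooses among the actions of $T$ at the current state with probabilities proportional to $f$. It then returns to $(q_0,0)$ by crossing the edges of a shortest path. Our plan repeats rounds forever, so the rounds are independent and identically distributed.

During the first $n$ steps the states form an irreducible Markov chain on $Q_T$, whose stationary action frequencies are $f$. Each action of $T$ has positive probability of being used in these steps. Hence the recurrent set is almost surely $T$.

By the Poisson equation of this chain, there are functions $h_j:Q_T\to\R$ such that
\[
\tilde D_{t,j}+h_j(q_t)-t\,\tilde\Delta_j(f)\qquad(0\le t\le n)
\]
is a martingale for each $j\in[d]$. Let $\eta$ bound all the $|h_j|$, and put $x=D_n|_I$. For $i\in I$ the drift is $0$ and the increments of the martingale are at most $\rho+2\eta$ in absolute value. Therefore
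\[
\E|x|\le d\,\bigl((\rho+2\eta)\sqrt n+2\eta\bigr),\qquad\text{and surely }|x|\le n\rho .
\]

Let $L$ be the length of the round. For $j\notin I$, put $X_j=\tilde D_{n,j}-(L-n)$. A step lowers a counter by at most $1$, so $X_j$ is a lower bound on the change of counter $j$ over the round. We have
\[
\E[X_j]\ge n\delta-2\eta-H\gamma\,(1+\E|x|).
\]
Fix $n\ge|Q|$ so large that the right side is at least $1$.

By Minkowski's inequality and $|X_j|\le RL$, both $\E[L^2]$ and $\E[X_j^2]$ are at most
\[
V=R^2\bigl(n+\sqrt2\,H\gamma\,(1+n\rho)\bigr)^2 .
\]
Throughout a round, the displacement on $I$ is surely at most $\rho'=\rho\,(\gamma(1+n\rho)+1)$.

\emph{Feasibility.} Take an integer $\kappa\ge\max(\rho'+1,\ 2(4d+8)V)$. The counters in $I$ then always stay positive. For $j\notin I$, let $S_k$ be the sum of $X_j$ over the first $k$ rounds, and let $L_k$ be the length of round $k$. The H\'ajek-R\'enyi inequality~\cite{hr} and Markov's inequality give
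\begin{align*}
\Pr\bigl(\exists k\ge1:\ |S_k-\E S_k|\ge\tfrac{\kappa+k}2\bigr)&\le\sum_{k\ge1}\frac{4V}{(\kappa+k)^2}\le\frac{4V}\kappa,\\
\Pr\bigl(\exists k\ge1:\ L_k>\tfrac{\kappa+k-1}2\bigr)&\le\sum_{k\ge1}\frac{4V}{(\kappa+k-1)^2}\le\frac{8V}\kappa .
\end{align*}
With probability at least $1/2$, none of these at most $d+1$ events occurs. In that case each counter $j\notin I$ starts round $k$ with value at least $\kappa+S_{k-1}\ge(\kappa+k-1)/2\ge L_k$. It is therefore positive before each step of the round, and the trace is feasible from $\kappa\one$.
\end{proof}

\subsection{Fairness}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Consider an infinite run with recurrent set $T$, from a point after which it uses only $T$. From then on it visits exactly the states in $Q_T$, each infinitely often. A type that $T$ executes cannot violate fairness. For any other type $j$, the counter $v_j$ is nondecreasing from this point on. Such a type violates fairness exactly when $j\in Z(T)$ and $v_j$ is eventually positive. So the run is fair if and only if the counters in $Z(T)$ are $0$ from this point on.

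Suppose that a fair scheduler diverges with positive probability. By countability there are a set $T$ and a finite history such that, with positive probability, the run extends this history, is fair, uses only $T$ afterwards, and has recurrent set $T$. Let $(q,v)$ be the configuration after the history. It is reachable, it satisfies $v|_{Z(T)}=0$, and it survives for $\{T\}$ in $\Sys|T$. By Lemma~\ref{lem:ec}, almost all of these runs see every outcome of every action in $T$ infinitely often. Since the counters in $Z(T)$ stay at $0$, the set $T$ is quiet.

Conversely, follow a path to $(q,v)$ and then a plan that witnesses survival. With positive probability the run is infinite, uses only $T$ after $(q,v)$, and has recurrent set $T$. Since $T$ is quiet, the counters in $Z(T)$ stay at $0$, so such a run is fair. Lemma~\ref{lem:complete} gives a fair scheduler.
\end{proof}

\section{Deciding the Criterion}\label{sec:deciding}

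Throughout this section the system is effective. We proceed in three stages:
\begin{enumerate}
\item we decide viability, with an elementary bound on $\kappa$;
\item we compute the set of surviving configurations; and
\item we reduce fair divergence to reachability in a vector addition system with states (VASS).
\end{enumerate}

\subsection{Viability}

We use one result about games. In a \emph{multi-energy B\"uchi game}, two players move a token on a finite graph whose edges carry vectors in $\Z^k$. Player~1 wins with credit $C$ if she can ensure that the B\"uchi condition holds and that every partial sum of the vectors is at least $-C\one$.

\begin{theorem}[Chatterjee, Randour, and Raskin {\cite[\S3]{crr}}]\label{thm:crr}
If Player~1 wins a multi-energy B\"uchi game with some credit, then she wins with a credit that is bounded by an elementary function of the size of the game.
\end{theorem}

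\begin{lemma}\label{lem:small}
If there is an $I$-trap whose set of actions is $T$, then there is one of elementary diameter.
\end{lemma}
\begin{proof}
As the trap is finite, each $a\in T$ has finitely many \emph{effects} $(q',w)$, where $w=(u-\pre(a))|_I$ for an outcome $(q',u)$. All periods of its support vanish on $I$, so the effects come from the base vectors and have elementary size.

Fix $a^*\in T$ and consider the following game, started at $\src(a^*)$. At a state $q$, Player~1 picks an action of $T$ with source $q$. Player~2 then either picks one of its effects $(q',w)$ or lets Player~1 pick one. The game moves to $q'$ with weight $(w,-w)$. The B\"uchi condition requires that $a^*$ is played infinitely often or that Player~2 picks infinitely many effects.

Player~1 wins with some credit. She keeps track of a node of the given trap, plays $a^*$ whenever that node offers it, and otherwise follows a shortest path to such a node. By Theorem~\ref{thm:crr} she has a winning strategy that keeps the sum $x$ of the vectors $w$ in $[-C,C]^I$, with $C$ elementary.

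Let $\mathcal{W}$ be the finite set of pairs $((q,x),a)$ that occur in plays of this strategy. It is closed under successors, because Player~2 may pick any effect. From each of its nodes a pair with action $a^*$ is reachable, because Player~2 may stop picking. Hence the pairs in a bottom strongly connected component of $\mathcal{W}$ form a trap $\Trap_{a^*}$ that uses $a^*$, uses only actions of $T$, and has diameter at most $2C$.

It remains to glue these traps together. Start with any one of them. The graph of $T$ on $Q_T$ is strongly connected. So if the current trap misses an action of $T$, it misses one, say $a^*$, whose source is the state of one of its nodes. Translate $\Trap_{a^*}$ so that it contains this node, and take the union. After at most $|T|$ steps we have a trap with action set $T$ and diameter at most $2C|T|$.
\end{proof}

\begin{lemma}\label{lem:elementary}
Viability is decidable in elementary time, and $\kappa$ in Theorem~\ref{thm:viable}(2) can be taken elementary.
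\end{lemma}
\begin{proof}
Enumerate the sets $I$ and the candidate traps of elementary diameter, up to translation. The closure condition is a Presburger sentence. The existence of a suitable flow is a sentence over the reals, once we know which means are infinite.

For the bound, we go through the constants of Section~\ref{sec:sustain}. Lemma~\ref{lem:small} bounds $\rho$. If $g$ is the generating function of $u_j$ under $\mu_a$, then $\E[\varphi(u_j)]=R\,(1-g(1-1/R))$. So the set of admissible triples $(f,R,\delta)$ is definable, and we choose a definable one. The hitting times in $\Trap$ and the functions $h_j$, normalized by $h_j(q_0)=0$, are the unique solutions of linear systems of elementary size with definable coefficients. Thus $R$, $1/\delta$, $H$, and $\eta$ are elementary. So is $\gamma$, because the Hermite normal form and its transformation matrix are computable in polynomial time. The numbers $n$, $V$, $\rho'$, and $\kappa$ can be chosen polynomial in these quantities and the size of the system.
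\end{proof}

\subsection{Survival}

Viability describes what happens when all counters are large. For a given configuration, some counters may be too small and may never grow. We move those into the state, by an induction in the style of Rackoff~\cite{rackoff}.

For $F\subseteq[d]$ and $B\ge1$, define the \emph{folded} system $\Sys[F,B]$ as follows.
\begin{itemize}
\item Its states are the pairs $(q,x)$ with $x\in\{0,\dots,B\}^F$. Its types are those in $[d]\setminus F$; we allow this set to be empty.
\item A state in which some $x_i$ equals $B$ is an \emph{exit} and has no actions.
\item Any other state $(q,x)$ has a copy of each action $a$ with $\src(a)=q$ and $x\ge\pre(a)|_F$. The copy executes the type of $a$ if that type is outside $F$, and is internal otherwise.
\item The copy draws $(q',u)$ from $\mu_a$, moves to $(q',\min(x+(u-\pre(a))|_F,\,B\one))$, and posts $u|_{[d]\setminus F}$.
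\end{itemize}
By the closure properties in Section~\ref{sec:prelim}, the folded system is effective and can be built in time elementary in $B$ and the size of $\Sys$.

\begin{lemma}[Cutoff]\label{lem:cutoff}
Given $\Sys$ and $\Fam$, one can compute a number $B$ such that $(q,v)$ survives for $\Fam$ if and only if $(q,\min(v,B\one))$ does. One can also compute the surviving configurations with $v\le B\one$. The time required is a tower of exponentials of height $O(d)$.
\end{lemma}
\begin{proof}
For $\alpha\in(\N\cup\{\omega\})^d$, say that $(q,\alpha)$ survives if $(q,v)$ survives for some finite $v\le\alpha$. Write $\alpha[C]$ for the result of replacing each $\omega$ in $\alpha$ by $C$. We construct numbers $1=B_{-1}\le B_0\le\dots\le B_d$ and show, by induction on the number $k$ of finite coordinates of $\alpha$, that survival of $(q,\alpha)$ is decidable and that
\begin{equation}\label{eq:cutoff}
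(q,\alpha)\text{ survives}\quad\Longrightarrow\quad(q,\alpha[B_k])\text{ survives.}
\end{equation}
Let $F$ be the set of finite coordinates of $\alpha$, and let $B=B_{k-1}$.

\emph{Case 1: $\alpha_i\ge B$ for some $i\in F$.} Let $\alpha'$ be $\alpha$ with this coordinate replaced by $\omega$. Then $\alpha'[B]\le\alpha[B]\le\alpha\le\alpha'$. By the induction hypothesis, either all four of these vectors survive at $q$ or none does. This decides survival and gives~\eqref{eq:cutoff}. Repeating the argument shows that survival depends only on $q$ and $\min(\alpha|_F,B\one)$.

\emph{Case 2: $\alpha_i<B$ for all $i\in F$.} Let $\Sys'=\Sys[F,B]$. Call a state of $\Sys'$ \emph{good} in either of two situations:
\begin{itemize}
\item it is the source of an action in a viable set of $\Sys'$ whose underlying set of actions of $\Sys$ lies in $\Fam$; or
\item it is an exit $(q',x')$ that survives when $x'$ is extended by $\omega$ outside $F$.
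\end{itemize}
Goodness is decidable, by Lemma~\ref{lem:elementary} and Case~1. We claim that $(q,\alpha)$ survives if and only if there is a path from $(q,\alpha|_F)$ to a good state in the finite graph of states and outcomes of $\Sys'$.

Suppose that a plan witnesses survival of some $(q,v)$ with $v\le\alpha$. We may assume that $v|_F=\alpha|_F$. Let $E$ be the set of feasible infinite traces with recurrent set in $\Fam$. If, with positive probability on $E$, some counter in $F$ reaches $B$ or more, then there is a finite trace that ends when this first happens and after which $E$ has positive conditional probability. It ends in a surviving configuration, so the corresponding exit is good. Otherwise, almost every trace in $E$ is a feasible infinite trace of $\Sys'$. By Theorem~\ref{thm:viable}(1), it visits a good state of the first kind.

Conversely, a shortest path to a good state has length less than the number $N$ of states of $\Sys'$. It can be followed with positive probability, and it lowers each counter outside $F$ by less than $N$. Let $\kappa$ be the bound of Lemma~\ref{lem:elementary} for $\Sys'$. Start with at least $N+\max(\kappa,B)$ in each counter outside $F$. Then the configuration at the end of the path survives, by Theorem~\ref{thm:viable}(2) for a good state of the first kind and by Case~1 for an exit. This proves the claim. It also proves~\eqref{eq:cutoff}, if we let $B_k$ be the maximum of $N+\max(\kappa,B)$ over all $F$ of size $k$.

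Both $B_k$ and the time spent at level $k$ are elementary in $B_{k-1}$ and the size of $\Sys$. At level $k=d$, Case~1 shows that $B_{d-1}$ is the required cutoff.
\end{proof}

\subsection{Fair Termination}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Build a VASS that first generates an initial configuration and then simulates $\Sys$. To simulate $a$, it subtracts $\pre(a)$, adds a base vector of the support, and loops over the corresponding periods. In the states of $Q$, it reaches exactly the reachable configurations of $\Sys$.

For each quiet set $T$, apply Lemma~\ref{lem:cutoff} to $\Sys|T$ and $\{T\}$. For each surviving $(q,b)$ below the cutoff with $b|_{Z(T)}=0$, add a branch from $q$. This branch subtracts $b$, decrements the counters outside $Z(T)$ arbitrarily often, and moves to a common final state. By Theorem~\ref{thm:fair}, the final state is reachable with all counters $0$ exactly when fair AST fails for some initial configuration. The construction is primitive recursive, and VASS reachability is in \textsc{Ackermann}~\cite{ls}.

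\emph{Lower bound.} VASS reachability is \textsc{Ackermann}-hard~\cite{co,leroux}. We may assume that each transition changes at most one counter, by $\pm1$, and that the target is $(q_f,0)$. Model a decrement of counter $j$ by an action that executes type $j$, and every other transition by an internal action. Add a type $\nm{alarm}$ with one initial task, and two states $\nm{loop}$ and $\nm{dead}$.

In every state of the VASS, an action executes $\nm{alarm}$ and moves to $\nm{dead}$, which has no actions. In $q_f$, a second action executes $\nm{alarm}$ and moves to $\nm{loop}$. In $\nm{loop}$ there is an internal self-loop, and every type has an action that executes it and moves to $\nm{dead}$.

A fair infinite run must execute $\nm{alarm}$. It must therefore stay in $\nm{loop}$ forever, with no task pending. Such a run exists if and only if $(q_f,0)$ is reachable. Since every action has a single outcome, Lemma~\ref{lem:complete} shows that this is equivalent to the failure of fair AST.
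\end{proof}

\paragraph{Other liveness properties.}
Let an $\omega$-regular set of ``bad'' action sequences be given. Take the product of $\Sys$ with a deterministic Muller automaton for it. This preserves effectiveness and the availability of types, and the bad runs become those whose recurrent set lies in a family $\Fam$. The proofs of Lemma~\ref{lem:complete} and Theorem~\ref{thm:fair} apply unchanged to the fair bad runs, with $T$ restricted to $\Fam$. So it is also decidable whether bad runs have probability $0$ under every fair scheduler.

\subsection{Limits of Decidability}\label{sec:limits}

The other qualitative question about termination is undecidable, even without recursion.

\begin{proposition}
For task systems whose actions have at most two equally likely outcomes, it is undecidable whether some fair scheduler makes the termination probability $0$.
\end{proposition}
\begin{proof}
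Simulate a deterministic two-counter machine with two types, giving its halting state no actions. At a test of counter $j$, the scheduler either executes a task of type $j$ or takes an internal action that claims the counter is $0$. The claim continues the simulation with probability $1/2$, and otherwise moves to a state $\nm{check}_j$. That state has an internal self-loop and an action that executes $j$ and terminates.

If the machine runs forever, the honest scheduler is fair and never terminates. Suppose that it halts after $m$ steps. With probability at least $2^{-m}$, the run either reaches the halting state or enters some $\nm{check}_j$ after a false claim. In the second case a fair scheduler terminates almost surely.
\end{proof}

It is also essential that handlers are not interrupted. The next argument follows the use of probabilistic automata in~\cite{ey15}.

\begin{proposition}
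Fair AST is undecidable if each recursive handler may once, while keeping its stack, let the scheduler choose between two continuations.
\end{proposition}
\begin{proof}
It is undecidable whether a probabilistic finite automaton accepts some word with probability greater than $1/2$~\cite{paz}. Use one type and one initial task, so that every run is fair. The handler pushes a random finite word, in such a way that every word has positive probability, and then asks the scheduler. In one continuation it pops the word and tosses a fair coin. In the other it runs the automaton on the word while popping it. It posts two tasks on heads or acceptance, and none otherwise.

If no word is accepted with probability greater than $1/2$, the number of tasks is a nonnegative supermartingale with steps $\pm1$. It converges, so it reaches $0$ almost surely. Otherwise, let the scheduler run the automaton on one such word and toss the coin on all others. This gives a supercritical Galton-Watson process.
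\end{proof}

\section{Case Studies}\label{sec:cases}

\subsection{A Tree Sampler under a Spin Lock}

We return to the program of Section~\ref{sec:intro}. Only three sets of actions can be those of a trap: $\{\nm{spin}\}$, $\{\nm{take},\nm{rel}\}$, and $\{\nm{take},\nm{rel},\nm{spin}\}$.

On the last two, every flow has $f(\nm{take})=f(\nm{rel})$, so both drifts are $0$. Viability would require a trap for both counters. None exists, since $\nm{rel}$ can post arbitrarily many tasks.

The set $\{\nm{spin}\}$ is viable, which reflects that an unfair scheduler can diverge. It starves $\nm{release}$. By Theorem~\ref{thm:fair}, fair divergence requires a reachable configuration in which the lock is held and no $\nm{release}$ is pending. There is none, so the program is fairly AST for every initial number of $\nm{acquire}$ tasks.

\subsection{Reacting to Contention}

Now let a failed $\nm{acquire}$ mark the lock as contended, and let $\nm{release}$ call $\nm{grow}$ twice when it clears this mark. Consider the set $T$ of three actions that take the lock, mark it, and release the marked lock. The flow with all values $1$ has drift $1$ on $\nm{acquire}$ and drift $0$ on $\nm{release}$. For $I=\{\nm{release}\}$, the nodes $(\text{free},0)$, $(\text{held},1)$, and $(\text{contended},1)$ carry a trap. So $T$ is viable. It is quiet because it executes both types.

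Every trace of $T$ from a free lock is feasible in the $\nm{release}$ coordinate without initial tasks. Hence a free lock with sufficiently many $\nm{acquire}$ tasks survives. Such a configuration is reachable from a single $\nm{acquire}$ task, so this variant is not fairly AST. It is AST under a scheduler that always executes $\nm{release}$ first, so an analysis of that one schedule would miss the failure.

\subsection{Models for Refinement Proofs}

The soundness theorem of Caliper~\cite{caliper} takes a countable Markov chain in state $m$ and a derivation of $\mathit{spec}(m)\vdash\nm{rwp}\ e\ \{\Phi\}$. It concludes that the program $e$ terminates with at least the probability that the chain does. The user must then show that the chain is AST.

A task system becomes such a chain once a queue discipline is fixed. For example, keep the tasks in order of creation and always execute the oldest ready one, breaking all remaining ties by a fixed rule. This discipline is fair, because only finitely many tasks are older than any given task. The resulting chain has an unbounded first-in-first-out queue and is not a classical branching process. If the procedure of Theorem~\ref{thm:main} answers positively, the chain is nevertheless AST, and so is every higher-order program that refines it. The same answer covers all other fair disciplines.

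\section{Related Work}

\paragraph{Fair termination of probabilistic programs.}
Hart, Sharir, and Pnueli~\cite{hsp} decide fair AST for finite-state programs, where the answer does not depend on the values of the nonzero probabilities. For task systems it does depend on them. Leng\'al et al.~\cite{llmr} give an incomplete automatic method for parameterized families of finite-state systems under finitary fairness. Majumdar and Sathiyanarayana~\cite{ms} show that fair AST is $\Pi^1_1$-hard for general programs. We are not aware of an earlier decision procedure for fair AST that allows both shared state and unbounded task creation.

\paragraph{Asynchronous programs.}
Sen and Viswanathan~\cite{sv} study safety for the non-probabilistic model. Ganty and Majumdar~\cite{gm} show that its fair termination problem is equivalent to Petri net reachability. From them we take the use of Parikh images for handlers and the observation that a type which is eventually never executed must be absent. Our lower bound is a form of theirs. Their witness for divergence is a repeatable loop, which viability and Lemma~\ref{lem:cutoff} replace. Baumann et al.~\cite{bmtz} extend non-probabilistic fair termination to recursive threads with a bounded number of context switches. Section~\ref{sec:limits} shows an obstacle to doing the same with probabilities.

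\paragraph{Markov decision processes with counters.}
Termination of one-counter Markov decision processes is studied in~\cite{ocmdp}, and one-dimensional energy-parity objectives in~\cite{cd,mstw}. The game in Lemma~\ref{lem:small} adapts a gadget of Chatterjee and Doyen~\cite{cd}. Abdulla et al.~\cite{acmss} consider sure, almost-sure, and limit-sure objectives with several counters, and show that most are undecidable. Checking a claimed zero test at random, as in Section~\ref{sec:limits}, is a standard device in such proofs. Flows and their dual linear supermartingales are central to the asymptotic analysis of VASS Markov decision processes~\cite{bcknv,ak,ajdarow}, and we use this duality in the proof of Theorem~\ref{thm:viable}(1). That line of work bounds the running time as the initial counters grow, and treats neither fairness nor recursion.

\paragraph{Recursion and higher-order functions.}
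AST is decidable for probabilistic pushdown automata and recursive Markov chains~\cite{ekm,ey09}. It is undecidable for recursive Markov decision processes~\cite{ey15} and for probabilistic recursion schemes of order two~\cite{kdg}. Task systems avoid the first obstacle by allowing non-determinism only between handlers. Because of the second, higher-order handlers must in general be related to first-order ones by a separate proof, which is the purpose of a refinement logic such as Caliper~\cite{caliper}.

\section{Conclusion}

Fair almost-sure termination is decidable for probabilistic programs with finite shared memory, unbounded task creation, and recursion inside tasks. It has the same Ackermannian complexity as fair termination without probabilities. The proof separates three concerns: a trap keeps some counters bounded, a flow makes the others grow, and a reachability query ensures that no task is starved. Since it uses only semilinear supports and definable generating functions, it applies to any class of handlers with these two properties. It remains open whether the least termination probability over fair schedulers can be approximated.

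\begin{thebibliography}{99}\small
\bibitem{acmss} P.~A. Abdulla, R.~Ciobanu, R.~Mayr, A.~Sangnier, J.~Sproston. Qualitative analysis of VASS-induced MDPs. FoSSaCS 2016.
\bibitem{ajdarow} M.~Ajdar\'ow. Polynomial VASS MDPs. arXiv:2611.04082, 2026.
\bibitem{ak} M.~Ajdar\'ow, A.~Ku\v{c}era. Asymptotic complexity estimates for probabilistic programs and their VASS abstractions. CONCUR 2023.
\bibitem{dealfaro} L.~de Alfaro. \emph{Formal Verification of Probabilistic Systems}. PhD thesis, Stanford University, 1997.
\bibitem{an} K.~B. Athreya, P.~E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{bpr} S.~Basu, R.~Pollack, M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2006.
\bibitem{bmtz} P.~Baumann, R.~Majumdar, R.~S. Thinniyam, G.~Zetzsche. Context-bounded verification of liveness properties for multithreaded shared-memory programs. POPL 2021.
\bibitem{ocmdp} T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, A.~Ku\v{c}era, D.~Wojtczak. One-counter Markov decision processes. SODA 2010.
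\bibitem{bcknv} T.~Br\'azdil, K.~Chatterjee, A.~Ku\v{c}era, P.~Novotn\'y, D.~Velan. Deciding fast termination for probabilistic VASS with nondeterminism. ATVA 2019.
\bibitem{cd} K.~Chatterjee, L.~Doyen. Energy and mean-payoff parity Markov decision processes. MFCS 2011.
\bibitem{crr} K.~Chatterjee, M.~Randour, J.-F. Raskin. Strategy synthesis for multi-dimensional quantitative objectives. \emph{Acta Informatica} 51, 2014. arXiv:1201.5073.
\bibitem{co} W.~Czerwi\'nski, {\L}.~Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
\bibitem{ekm} J.~Esparza, A.~Ku\v{c}era, R.~Mayr. Model checking probabilistic pushdown automata. \emph{LMCS} 2(1), 2006.
\bibitem{ey09} K.~Etessami, M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM} 56(1), 2009.
\bibitem{ey15} K.~Etessami, M.~Yannakakis. Recursive Markov decision processes and recursive stochastic games. \emph{J. ACM} 62(2), 2015.
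\bibitem{gm} P.~Ganty, R.~Majumdar. Algorithmic verification of asynchronous programs. \emph{ACM TOPLAS} 34(1), 2012.
\bibitem{caliper} S.~O. Gregersen, A.~Aguirre, P.~G. Haselwarter, J.~Tassarotti, L.~Birkedal. Almost-sure termination by guarded refinement. ICFP 2024.
\bibitem{hr} J.~H\'ajek, A.~R\'enyi. Generalization of an inequality of Kolmogorov. \emph{Acta Math. Acad. Sci. Hungar.} 6, 1955.
\bibitem{hsp} S.~Hart, M.~Sharir, A.~Pnueli. Termination of probabilistic concurrent programs. \emph{ACM TOPLAS} 5(3), 1983.
\bibitem{kdg} N.~Kobayashi, U.~Dal Lago, C.~Grellois. On the termination problem for probabilistic higher-order recursive programs. \emph{LMCS} 16(4), 2020.
\bibitem{llmr} O.~Leng\'al, A.~W. Lin, R.~Majumdar, P.~R\"ummer. Fair termination for parameterized probabilistic concurrent systems. TACAS 2017.
\bibitem{leroux} J.~Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
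\bibitem{ls} J.~Leroux, S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.
\bibitem{ms} R.~Majumdar, V.~R. Sathiyanarayana. Positive almost-sure termination: complexity and proof rules. POPL 2024. arXiv:2310.16145, Appendix~D.
\bibitem{mstw} R.~Mayr, S.~Schewe, P.~Totzke, D.~Wojtczak. MDPs with energy-parity objectives. LICS 2017.
\bibitem{oppen} D.~C. Oppen. A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic. \emph{JCSS} 16(3), 1978.
\bibitem{parikh} R.~J. Parikh. On context-free languages. \emph{J. ACM} 13(4), 1966.
\bibitem{paz} A.~Paz. \emph{Introduction to Probabilistic Automata}. Academic Press, 1971.
\bibitem{rackoff} C.~Rackoff. The covering and boundedness problems for vector addition systems. \emph{TCS} 6, 1978.
\bibitem{schmitz} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM TOCT} 8(1), 2016.
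\bibitem{sv} K.~Sen, M.~Viswanathan. Model checking multithreaded programs with asynchronous atomic methods. CAV 2006.
\end{thebibliography}

\end{document}
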